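\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Runaway flows and first-order transitions in the local potential approximation for spinor Bose gases and frustrated magnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the order of the transition in the O($N$)$\times$O(2) model, which describes noncollinear magnets and, for $N=3$, spin-one Bose gases. We use the local potential approximation of the nonperturbative renormalization group, with no field expansion and no numerical integration. For any single irreducible order parameter and any dimension $d>2$, we prove that the flow never meets the pole of the propagator and that only two things can happen at a transition: either the trajectory accumulates on critical fixed points, or the order parameter jumps and the correlation length is finite. We then derive a sum rule obeyed by every fixed point. It implies that, for $3\le N\le21$ and $d$ in an interval below four, the transition is first order for every nonzero anisotropy and every strength of the interaction. For $d=3$ and $N\ge3$ we prove that all isotropic critical fixed points are unstable. The first-order character of the three-dimensional transition then rests, within this approximation, on one hypothesis: the absence of an anisotropic fixed point. Published computations support this hypothesis for $N=3$, but we do not prove it.
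\end{abstract}
\maketitle

\section{Introduction}

Fluctuations can make a transition discontinuous even though it is continuous in mean-field theory. The usual diagnostic is the absence of a stable renormalization-group (RG) fixed point~\cite{Bak}. A much debated case is the O($N$)$\times$O(2) model of noncollinear magnets~\cite{Kawamura,DMT}, which for $N=3$ also governs the superfluid transition of spin-one bosons~\cite{DD}.

The model has a stable chiral fixed point when $N$ exceeds a threshold $N_c$, equal to $12+4\sqrt6\simeq21.8$ at $d=4$. At $d=3$ the local potential approximation (LPA) gives $N_c\simeq4.7$~\cite{Zumbach93,DDMY,YD24}, and more refined methods give $N_c\simeq6$~\cite{KKS,SDW,SC}. The conformal bootstrap, with assumptions on the spectrum, gives $N_c>3.78$~\cite{RRSR}. Fixed-dimension series and some simulations favor a continuous transition at $N=3$~\cite{CPPV,NUK}. Debelhoir and Dupuis~\cite{DD} followed the flow of the effective potential for $^{87}$Rb, $^{41}$K and $^7$Li, and found a first-order transition with a large but finite correlation length.

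Even within the LPA, three steps of this argument are open. First, the integration in Ref.~\cite{DD}, which expands the potential in one invariant, stops at a pole of the propagator. The infrared limit is extrapolated, and an assumption is needed to reconcile a finite correlation length with a convex potential. Second, the rule that a runaway flow means a first-order transition rests on weak-coupling calculations~\cite{Rudnick} and numerical examples~\cite{BTW}. We know of no proof for multicomponent fields at arbitrary coupling. Third, it is hard to exclude all fixed points~\cite{SDW}, especially since some are invisible in perturbation theory~\cite{YD17}.

We settle the first two points for all $d>2$ and the third near $d=4$. In three dimensions we settle the third only for isotropic fixed points. All statements concern the LPA flow equation, treated as a mathematical problem in the spirit of Ref.~\cite{Felder}.

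Section~\ref{sec:model} introduces the model and constructs the flow. In Sec.~\ref{sec:order} we show that a transition is first order unless its trajectory accumulates on critical fixed points. Section~\ref{sec:fp} analyzes these fixed points for the O($N$)$\times$O(2) model. The consequences for atomic gases are discussed in the conclusion, and the longer estimates are given in the appendices.

\section{O($N$)$\times$O(2) model and flow equation}
\label{sec:model}

We consider an $n$-component field with bare potential $U_\Lambda=r\phi^2/2+W(\phi)$. Here $W$ is a positive definite quartic form, invariant under a subgroup of O($n$) that acts irreducibly. In the O($N$)$\times$O(2) model, $n=2N$, $\phi=(\phi_1,\phi_2)$ and
\begin{equation}
U_\Lambda=r\rho+\frac{\lambda_1}{2}\rho^2+\frac{\lambda_2}{2}\tau,\qquad
\rho=\tfrac12(\phi_1^2+\phi_2^2),\qquad
\tau=\tfrac14(\phi_1^2-\phi_2^2)^2+(\phi_1\cdot\phi_2)^2,
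\end{equation}
with $\lambda_1>0$ and $\lambda_1+\lambda_2>0$. For spin-one bosons with scattering lengths $a_0$ and $a_2$, one has $N=3$ and $\lambda_2/\lambda_1=(a_0-a_2)/3a_2$, and $r$ is set by the chemical potential~\cite{DD}. The particular form of $W$ is not used before Sec.~\ref{sec:fp}.

With the theta regulator~\cite{Wetterich,Litim}, the LPA flow is
\begin{equation}
k\partial_kU_k=k^{d+2}\tr\,(k^2+U_k'')^{-1}.
\label{flow}
\end{equation}
A constant prefactor has been absorbed in $U$ and $\phi$. This is the flow equation of Ref.~\cite{DD}, with $Z_k=1$ and before any expansion in $\tau$. We set $\Lambda=1$, assume $d>2$, and write
\begin{equation}
t=\ln(1/k),\qquad a=(d-2)/2,\qquad b=(d+2)/2,\qquad \epsilon=4-d .
\end{equation}
We use the standard interior estimates, maximum principles and Harnack inequality for parabolic equations~\cite{Lieberman}. The positive constants $C$ and $c$ may change from line to line.

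\subsection{Absence of a pole}

\begin{theorem}
Equation~(\ref{flow}) has a solution that is smooth for $0<k<1$ and satisfies $k^2+U_k''>0$ everywhere. It converges to a convex function $U_{k=0}$.
\end{theorem}

If $U_\Lambda+\phi^2/2$ is not convex, it is understood to be replaced by its convex envelope, as is appropriate for a Legendre transform.

Following Morris~\cite{Morris}, we introduce $P_t(h)=\sup_\phi[h\cdot\phi-U_k(\phi)-k^2\phi^2/2]$. Equation~(\ref{flow}) becomes
\begin{equation}
\partial_tP=e^{-2bt}\Delta P+e^{-2t}|\nabla P|^2 .
\label{Peq}
\end{equation}
Its solution is
\begin{equation}
P_t(h)=\sup_v\E\Big[P_0\Big(h+\int_0^t\big(2e^{-2s}v_s\,ds+\sqrt2e^{-bs}dB_s\big)\Big)-\int_0^te^{-2s}v_s^2\,ds\Big],
\label{control}
\end{equation}
where the Brownian motion $B$ runs from $s=t$ down to $0$ and $v$ is nonanticipating. For Lipschitz data this is the usual control representation~\cite{FS}, used in the same way for the Parisi equation in Ref.~\cite{AC}.

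Our initial condition is even, jointly convex in $(h,r)$, and grows like $|h|^{4/3}$. By the Cauchy--Schwarz inequality, a control that produces a displacement $y$ costs at least $y^2/[2(1-e^{-2t})]$. Hence
\begin{equation}
|P_t(h)|\le C(1+|h|^{4/3}),
\label{growth}
\end{equation}
uniformly in $t$ and locally uniformly in $r$. As a supremum of convex functions, $P_t$ is convex in $(h,r)$. To see that it solves~(\ref{Peq}), restrict the supremum defining $P_0$ to $|\phi|\le j$. The resulting Lipschitz solutions increase to~(\ref{control}) as $j\to\infty$. Their gradients are locally bounded by convexity, so interior estimates show that the limit is a smooth solution for $t>0$. Since $\partial_tP\ge0$, $P_t$ increases to a function $P_\infty$, which is convex and therefore continuous in $(h,r)$.

The second derivative of $P$ in a fixed direction is a nonnegative supersolution of the linearization of~(\ref{Peq}). If it vanished at one point, it would vanish identically at earlier times, contradicting superlinear growth. Thus $P_t''$ is finite and positive definite. Inverting the Legendre transform gives $k^2+U_k''=(P_t'')^{-1}$, and $U_{k=0}$ is the transform of $P_\infty$. This proves Theorem~1. The approach to convexity was studied earlier by other means~\cite{BTW,LPV}.

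We can now define the order parameter and the correlation length of the normal phase:
\begin{equation}
m(r)=\max\{|\phi|:\phi\text{ minimizes }U_{k=0}\},\qquad
\xi(r)^2=\lim_{k\to0}\,[k^2+U_k''(0)]^{-1}.
\end{equation}
The matrix $U_k''(0)$ is a scalar by irreducibility, and a finite $\xi$ agrees with the definition in Ref.~\cite{DD}. Note that $m=0$ if and only if $P_\infty(h)-P_\infty(0)=o(|h|)$.

\subsection{Dimensionless variables}

Let
\begin{equation}
S_t(x)=e^{dt}\big[P_t(e^{-bt}x)-P_\infty(0)\big],\qquad s_t(x)=S_t(x)-S_t(0)\ge0 .
\end{equation}
Then
\begin{equation}
\partial_tS=\Delta S+|\nabla S|^2-b\,x\cdot\nabla S+dS .
\label{Seq}
\end{equation}
The gradient $\varphi=\nabla S$ is the dimensionless field. The Hessian $G=S''=k^2(k^2+U_k'')^{-1}$ is the dimensionless propagator.

Representation~(\ref{control}) can be started at any time. A constant control and Jensen's inequality give $P_\infty(0)\ge P_t(h)-e^{2t}h^2/2$, that is,
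\begin{equation}
S_t(x)\le x^2/2 .
\label{obstacle}
\end{equation}
For a time step $T$, let $\kappa=e^{-2T}$ and $\ell=e^{-bT}$, and let $\chi$ be a centered Gaussian vector with variance $(1-\ell^2)/b$ per component. The zero control and the bound on the cost of a displacement give
\begin{gather}
e^{dT}\,\E\,S_t(\ell x+\chi)\le S_{t+T}(x)\le e^{dT}\,\E\,(QS_t)(\ell x+\chi),
\label{step}\\
Qf(z)=\sup_y\Big[f(y)-\frac{|y-z|^2}{2(1-\kappa)}\Big].
\end{gather}
By It\^o's formula, (\ref{step}) holds for any solution of~(\ref{Seq}) whose gradient grows at most linearly. For an infinite step, with $\kappa=\ell=0$ in $Q$ and $\chi$, the upper bound reads
\begin{equation}
e^{dt}\big[P_\infty(e^{-bt}x)-P_t(0)\big]\le\E\,(Qs_t)(x+\chi).
\label{infstep}
\end{equation}

\section{Order of the transition}
\label{sec:order}

We now show that a transition not governed by fixed points is first order. The argument uses two estimates, proved in Appendices~\ref{app:A} and~\ref{app:B}.

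\begin{lemma}
There is a constant $K=K(n,d)$ such that $m(r)=0$ implies $S_t(0)\ge-K$ for all $t$. It also implies that, for each $\sigma>0$ and all large $t$,
\begin{equation}
s_t(x)\le\sigma e^{at}|x|+C_\sigma e^{-2t}x^2\quad\text{for all }x .
\label{far}
\end{equation}
\end{lemma}

\begin{lemma}
There are constants $\delta_0,R_0>0$ with the following properties.

(i) If $S_t(0)\ge-K$ for all $t$, and $s_{t_0}(x)\le\delta_0(1+x^2)$ for $|x|\le R_0$ at one time $t_0$, then for large $t$
\begin{equation}
s_t(x)\le Ce^{-3t/2}(1+x^2)\quad\text{for }|x|\le ce^{at}.
\label{near}
\end{equation}
The limit $\xi$ exists and is bounded in terms of $n$, $d$ and $t_0$.

(ii) If $s_{t_0}(x)\le\delta_0(1+x^2)$ for all $x$, then $m=0$.

The constants $K,\delta_0,R_0$ can be chosen independent of $d\in[3,4]$.
\end{lemma}

Part (i) allows a competing minimum of the potential at a large field, whereas part (ii) excludes it.

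By a \emph{fixed point} we mean a convex, even, invariant, stationary solution of~(\ref{Seq}) with $-K\le S\le x^2/2$. The solution $S=0$ describes the massive phase. We call every other fixed point \emph{critical}, including the Gaussian one, $S=x^2/2-n/d$. A \emph{transition point} is a boundary point of the set $\{r:m(r)=0\}$.

\begin{theorem}
Let $d>2$. There is at least one transition point, and at each transition point $r_c$ exactly one of the following holds.

(a) The trajectory $S_t$ has limit points as $t\to\infty$, all of them are critical fixed points, and $\xi(r_c)=\infty$.

(b) The transition is first order: $m(r_c)>0$ and $\xi(r_c)<\infty$. Moreover $\xi(r)$ stays bounded as $r\to r_c$ within the set where $m=0$.
\end{theorem}

\emph{Existence of a transition.} For large $r$ we have $s_0\le x^2/[2(1+r)]$, so $m=0$ by Lemma~2(ii). If $\phi_0$ minimizes $U_\Lambda+\phi^2/2$, then $S_0(x)\ge S_0(0)+\phi_0\cdot x$, and (\ref{obstacle}) gives $S_0(0)\le-\phi_0^2/2$. This tends to $-\infty$ with $r$, so Lemma~1 gives $m>0$ for very negative $r$.

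\emph{Limit points.} By Lemma~1 and continuity in $r$, the trajectory at $r_c$ obeys $-K\le S_t\le x^2/2$ at all times. Convexity gives $|\nabla S_t|\le C(1+|x|)$. Interior estimates then bound every derivative by a polynomial in $|x|$, uniformly for $t\ge1$. The trajectory is therefore precompact for smooth convergence on compact sets.

The function $u=e^{S-x^2/2}$ takes values in $(0,1]$ and solves
\begin{equation}
\partial_tu=\Delta u-a\,x\cdot\nabla u+d\,u\ln u+nu .
\end{equation}
As noted by Zumbach~\cite{Zumbach94}, this is a gradient flow:
\begin{equation}
\frac{d}{dt}\int\Big[|\nabla u|^2-d\,u^2\ln u+\Big(\frac d2-n\Big)u^2\Big]e^{-ax^2/2}dx
=-2\int(\partial_tu)^2e^{-ax^2/2}dx .
\end{equation}
The functional on the left is bounded, so the right side is integrable in time. With the derivative bounds, this gives $\partial_tS\to0$ on compact sets. Every limit point is thus a fixed point.

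\emph{All limit points critical.} At a critical fixed point $G(0)>0$, since otherwise the strong maximum principle gives $G\equiv0$ and $S=0$. By compactness $G_t(0)$ stays away from zero. Hence $\xi^2=\lim e^{2t}G_t(0)=\infty$, which is case (a).

\emph{One limit point massive.} Lemma~2(i) now applies at some time $t_0$. By continuity it also applies to all nearby $r$ with $m(r)=0$. This proves the statements about $\xi$.

Suppose that $m(r_c)=0$. For $|x|\ge ce^{at}$, inequality~(\ref{far}) gives $s_t\le(\sigma/c+C_\sigma e^{-2t})x^2$. Combining this with~(\ref{near}), and taking $\sigma$ small and then $t$ large, we get $s_t\le\frac12\delta_0(1+x^2)$ for all $x$. By~(\ref{growth}) and continuity, the hypothesis of Lemma~2(ii) holds at this time for all $r$ near $r_c$. Then $m$ vanishes on a neighborhood of $r_c$, contradicting the definition of a transition point. Hence $m(r_c)>0$, and Theorem~2 is proved.

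In case (b), $U_{k=0}$ is flat between the origin and the ordered minima, while $U_k''(0)$ stays away from zero as $k\to0$. This is the behavior assumed in Ref.~\cite{DD}.

\section{Fixed points of the O($N$)$\times$O(2) model}
\label{sec:fp}

To exclude case (a), we show that the anisotropy keeps its sign along the flow and grows near the fixed points.

\subsection{Growth of the anisotropy}

View $x$ as an $N\times2$ matrix with singular values $|x|\cos\theta$ and $|x|\sin\theta$, where $0\le\theta\le\pi/4$. Then $\tau/\rho^2=\cos^22\theta$, and the angular measure is $J\,d\theta$ with $J=\sin^{N-2}2\theta\,\cos2\theta$. On invariant functions the angular part of $\Delta$ is $|x|^{-2}J^{-1}\partial_\theta J\partial_\theta$. Differentiating~(\ref{Seq}), we find that $w=\operatorname{sgn}(\lambda_2)\,\partial_\theta S$ obeys
\begin{equation}
\partial_tw=(\cL+d-\cV)w,\qquad
\cL=\Delta+(2\nabla S-bx)\cdot\nabla,\qquad
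\cV=\frac4{x^2}\Big[\frac{N-2}{\sin^22\theta}+\frac1{\cos^22\theta}\Big].
\label{weq}
\end{equation}
By symmetry $w$ vanishes on the two walls of the sector.

If $\lambda_2\ne0$, then $w>0$ inside the sector for $t>0$. To see this, take $\lambda_2>0$; the other sign is analogous. By von Neumann's trace inequality, $P_0(h)$ is the maximum over $|\phi|$ and $\vartheta\in[0,\pi/4]$ of
\[
|h||\phi|\cos(\theta-\vartheta)-U_\Lambda(|\phi|,\vartheta)-\phi^2/2 .
\]
When $\theta$ increases, increase $\vartheta$ by the same amount, stopping at $\pi/4$. No term decreases, so $P_0$ is nondecreasing in $\theta$. If $P_0$ is not differentiable, approximate it from below by the $C^1$ functions $\min_y[P_0(y)+j|h-y|^2]$, which are monotone for the same reason.

In~(\ref{weq}) the drift grows at most linearly, $w$ grows polynomially, and $\cV\ge0$. The maximum principle gives $w\ge0$. Since $P_0$ is anisotropic at large $h$, the strong maximum principle gives $w>0$.

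For a fixed point, let $\av{\cdot}$ denote the normalized average with weight $e^{2S-bx^2/2}$. By~(\ref{obstacle}) this weight is at most $e^{-ax^2/2}$, which justifies all integrations by parts below. The operator $\cL$ is symmetric for this average. We call the fixed point \emph{unstable} if
\begin{equation}
\cE(F)=\av{|\nabla F|^2+(\cV-d)F^2}<0
\end{equation}
for some $F(|x|,\theta)$ with compact support inside the sector. Our test functions have polynomial growth and vanish linearly on the walls, so they can be cut off at arbitrarily small cost.

\begin{lemma}
A trajectory with $-K\le S_t\le x^2/2$ and $w>0$ has a limit point that is not unstable.
\end{lemma}

Fix an interior point $x_0$, and let $S_*$ be an unstable limit point. There is a smooth compact domain $\Omega$ inside the sector, with $x_0$ in its interior, on which the operator $\cL+d-\cV$ of $S_*$ has a principal Dirichlet eigenvalue $\omega>0$. Let $f\le1$ be its positive eigenfunction.

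Harnack's inequality gives $w_{t+1}\ge c\,w_t(x_0)f$ on $\Omega$, with $c$ independent of $t$. Choose $T>1$ such that $ce^{\omega(T-1)}f(x_0)\ge3$. If $t$ is large and $S_t$ is close to $S_*$, the coefficients of~(\ref{weq}) stay close to those of $S_*$ during $[t,t+T]$, because $\partial_tS\to0$. Comparison with the Dirichlet problem on $\Omega$ then gives $w_{t+T}(x_0)\ge2w_t(x_0)$.

If all limit points were unstable, finitely many such neighborhoods would contain the whole late trajectory. Repeated doubling would make $w_t(x_0)$ unbounded, contradicting the gradient bound. This proves Lemma~3.

\subsection{A sum rule}

Let $D=1-G$. Differentiating the stationary equation once and twice gives
\begin{equation}
\cL\varphi=-a\varphi,\qquad \cL D=-2D+2D^2,\qquad
\cL(\varphi_i\varphi_j)=-2a\varphi_i\varphi_j+2(G^2)_{ij}.
\label{diff}
\end{equation}
Averaging the second relation gives $\av{GD}=0$, and hence $\av{\tr G^2D}=-\av{\tr GD^2}$. We insert~(\ref{diff}) into $\av{\varphi_i\varphi_j\,\cL D_{ij}}=\av{D_{ij}\,\cL(\varphi_i\varphi_j)}$ and use $2-2a=\epsilon$. The result is
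\begin{equation}
\epsilon\av{\varphi\cdot D\varphi}=2\av{|D\varphi|^2}+2\av{\tr GD^2},
\label{sum}
\end{equation}
or equivalently
\begin{equation}
\av{|D\varphi-\tfrac\epsilon4\varphi|^2}+\av{\tr GD^2}=\frac{\epsilon^2}{16}\av{\varphi^2}.
\label{square}
\end{equation}
Both terms on the left are nonnegative because $G\ge0$. It follows that
\begin{equation}
\av{|\nabla G|^2}=-\av{\tr G\,\cL G}=2\av{\tr GD^2}\le\frac{\epsilon^2}{8}\av{\varphi^2}.
\label{gradG}
\end{equation}
Equation~(\ref{square}) holds for every fixed point and every symmetry. It is a nonperturbative LPA counterpart of the one-loop bounds of Rychkov and Stergiou~\cite{RS} and of Hogervorst and Toldo~\cite{HT}.

\subsection{Near four dimensions}

\begin{theorem}
For each $N\ge3$ there is $\epsilon_0(N)>0$, independent of $\lambda_1$ and $\lambda_2$, with the following property. Let $4-\epsilon_0<d<4$. If $\lambda_2<0$, or if $\lambda_2>0$ and $N\le21$, every transition point is first order in the sense of Theorem~2(b).
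\end{theorem}

By Theorem~2 and Lemma~3, it is enough to show that every critical fixed point with $\operatorname{sgn}(\lambda_2)\,\partial_\theta S\ge0$ is unstable when $\epsilon$ is small. Suppose there is a sequence of exceptions with $\epsilon\to0^+$.

In Appendix~\ref{app:C} we deduce from the sum rule that any sequence of critical fixed points becomes perturbative. Along a subsequence, and up to constants, $(x^2/2-S)/\epsilon$ converges to the Wick-ordered form of
\begin{equation}
\frac{|x|^4}{32(N+4)}\Big\{\alpha+\beta\big[(N+1)\cos^22\theta-2\big]\Big\}.
\label{quartic}
\end{equation}
The coefficients satisfy
\begin{equation}
\alpha(1-\alpha)\ge\frac{6(N-1)(N+2)}{N+4}\,\beta^2 ,
\label{ellipse}
\end{equation}
and the test function $F=|x|^4\sin4\theta$ gives
\begin{equation}
\lim\frac{\cE(F)}{\epsilon\av{F^2}}=-1+\frac{6\alpha}{N+4}+(N-3)\beta .
\label{rate}
\end{equation}

If $\lambda_2<0$, monotonicity in $\theta$ gives $\beta\le0$. Since $\alpha\le1$, the limit~(\ref{rate}) is at most $-(N-2)/(N+4)<0$.

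For either sign of $\beta$, the maximum of~(\ref{rate}) over the ellipse~(\ref{ellipse}) is
\begin{equation}
-\frac{N+1}{N+4}+\frac12\Big[\frac{36}{(N+4)^2}+\frac{(N-3)^2(N+4)}{6(N-1)(N+2)}\Big]^{1/2}.
\end{equation}
This has the sign of
\begin{equation}
(N-3)^2(N+4)^2-24(N-1)(N^2-4)=(N+1)^2(N^2-24N+48),
\end{equation}
which is negative for $3\le N\le21$. In both cases $\cE(F)<0$ far along the subsequence, a contradiction. Theorem~3 follows.

The roots $12\pm4\sqrt6$ are the known one-loop thresholds~\cite{Kawamura}, so the restriction $N\le21$ is the expected one. What the theorem adds is that no nonperturbative fixed point can intercept the flow, however strong the bare couplings, and that the flow does end in a jump.

\subsection{Three dimensions}

We call an anisotropic fixed point \emph{chiral} if $\partial_\theta S\ge0$ and \emph{collinear} if $\partial_\theta S\le0$.

\begin{theorem}
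Let $d=3$ and $N\ge3$. Every O($2N$)-invariant critical fixed point is unstable. Consequently, if there is no chiral fixed point, every transition point with $\lambda_2>0$ is first order in the sense of Theorem~2(b). If there is no collinear fixed point, the same holds for $\lambda_2<0$.
\end{theorem}

For an isotropic fixed point, $G$ has one radial eigenvalue $G_L$ and $n-1$ transverse eigenvalues $G_T=|\varphi|/|x|$. Set
\[
A=\av{\varphi^2}>0,\qquad X=\av{\varphi^2G_L^2},\qquad Y=\av{\varphi^2G_T^2}.
\]
We need three relations between these averages.

First, (\ref{square}) with $\epsilon=1$ gives $\av{\varphi^2(G_L-\frac34)^2}\le A/16$. The triangle inequality yields $X\ge A/4$.

Second, the vector field $G_T^3x$ has divergence $(n-3)G_T^3+3G_T^2G_L\ge0$. Integration by parts gives $2Y\le b\av{\varphi^2G_T}\le b\sqrt{AY}$. Since $b=5/2$, we obtain $Y\le25A/16$.

Third, $\av{\cL|\varphi|^4}=0$ and $a=1/2$ give $\av{|\varphi|^4}=6X+2(n-1)Y$.

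Now take $F=\varphi^2\sin4\theta$. The function $\sin4\theta$ is proportional to the derivative of the degree-four spherical harmonic $(N+1)\cos^22\theta-2$. It is therefore an eigenfunction of the angular part of $x^2(-\Delta+\cV)$, with eigenvalue $4(n+2)$. For $n\ge6$,
\begin{equation}
\frac{\cE(F)}{\av{\sin^24\theta}}=4X+4(n+2)Y-3\av{|\varphi|^4}
=-14X+(14-2n)Y\le-\frac38A<0 .
\end{equation}
This proves the first assertion. In case (a) of Theorem~2, Lemma~3 now forces an anisotropic limit point. That point inherits the sign of $\partial_\theta S_t$, which proves the rest of Theorem~4.

\section{Discussion and conclusion}

In the untruncated LPA, a transition whose trajectory does not accumulate on critical fixed points is first order and has a finite correlation length. For the O(3)$\times$O(2) model near four dimensions, this happens for all stable couplings with $\lambda_2\ne0$.

For the three-dimensional gas our conclusion is conditional. Numerical solutions of the LPA place the disappearance of the chiral fixed point at $N_c\simeq4.7$~\cite{Zumbach93,YD24,SC}, and a direct search at $N=3$ found none~\cite{SDW}. If there is indeed none, Theorem~4 extends the first-order transition found in Ref.~\cite{DD} to every $a_0>a_2>0$, with no extrapolation in $k$. The same holds for polar gases if there is no collinear fixed point. For a given gas the hypothesis can be bypassed: case (b) follows once the condition of Lemma~2(i) is verified at $r_c$ at one finite scale.

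A field renormalization factor $Z_k$, with anomalous dimension $\eta_k$, replaces the two coefficients in~(\ref{Peq}) by $[1-\eta_k/(d+2)]Z_kk^{d+2}$ and $(1-\eta_k/2)Z_kk^2$. The construction at $k>0$ is unchanged for any prescribed continuous $\eta_k<2$. The pole met in Ref.~\cite{DD} is thus not a property of the unexpanded equation for the potential. For constant $\eta$, a change of scale variable gives the LPA in dimension $2d/(2-\eta)$. Theorem~3 therefore also covers the three-dimensional LPA with dispersion $|p|^{2-\eta}$ and $\eta$ slightly below $1/2$.

We have not estimated $\epsilon_0$, the size of $\xi$, or the pseudocritical exponent. Theorems~3 and~4 do not cover $N=2$, and none of our results controls corrections to the LPA. Within the LPA, the remaining problem for $N=d=3$ is to exclude anisotropic monotone solutions of one stationary equation in two variables.

\appendix

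\section{Trajectories without order}
\label{app:A}

We prove Lemma~1. For $L\ge0$ let $B_L(y)=\sup_{|p|\ge L}(p\cdot y-p^2/2)$. Then
\begin{equation}
B_L(y)=\begin{cases}L|y|-L^2/2,&|y|\le L,\\ y^2/2,&|y|\ge L,\end{cases}
\qquad
QB_L(z)=\begin{cases}L|z|-\kappa L^2/2,&|z|\le\kappa L,\\ z^2/2\kappa,&|z|\ge\kappa L.\end{cases}
\label{BL}
\end{equation}
Write $S_t(0)=-L_t^2/2$ with $L_t\ge0$. Convexity along rays and~(\ref{obstacle}) give $S_t\le B_{L_t}$. Also, $QB_L(z)\le L|z|-\kappa L^2/2+z^2/2\kappa$ for all $z$. Inequality~(\ref{step}) with $T=1$ and $x=0$ then gives $L_{t+1}^2\ge e^{2a}(L_t^2-CL_t-C)$. For a sufficiently large $C_0$ this implies
\begin{equation}
L_{t+1}\ge e^a(L_t-C_0).
\end{equation}
Set $L_*=C_0e^a/(e^a-1)$ and $K=L_*^2/2$. If $S_t(0)<-K$ at some time, then
\begin{equation}
L_{t+j}-L_*\ge e^{aj}(L_t-L_*)>0,\qquad j=1,2,\dots
\label{Lgrow}
\end{equation}

Now let $m=0$ and $\sigma>0$. Choose $h_0>0$ such that $P_\infty(h)-P_\infty(0)\le\sigma h_0/2$ for $|h|=h_0$. For large $t$ we also have $P_\infty(0)-P_t(0)\le\sigma h_0/2$. Since $P_t\le P_\infty$, convexity gives $P_t(h)-P_t(0)\le\sigma|h|$ for $|h|\le h_0$. For $|h|\ge h_0$, (\ref{growth}) bounds the same difference by $C_\sigma h^2$. In dimensionless variables this is~(\ref{far}).

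Inserting~(\ref{far}) into~(\ref{infstep}) at $x=0$ gives $L_t^2/2\le\sigma^2e^{2at}+O(e^{at})$. As $\sigma$ is arbitrary, $L_t=o(e^{at})$. This excludes~(\ref{Lgrow}), so $S_t(0)\ge-K$ for all $t$.

\section{Flow into the massive phase}
\label{app:B}

We prove Lemma~2 by following both the size of $s_t$ and the radius on which it is small.

\subsection*{One step}

Let $f=s_t$, so that $0\le f\le K+y^2/2$. Assume $f\le\delta(1+y^2)$ for $|y|\le R$, with $\delta$ small and $R\ge K$ large. Take $T\ge1$, so that $\kappa<1/4$. Constants that depend on $T$ are written $C_T$. We claim that
\begin{equation}
Qf(z)\le f(z)+C\delta^2(1+z^2)\quad\text{for }|z|\le z_*=\kappa R(1-2\delta)-1 .
\label{Qf}
\end{equation}
We split the supremum over $y$ into three regions.

For $|y|\ge R$, put $L=2R(1-2\delta)$. At $|y|=R$ we have $B_L=4\delta(1-2\delta)R^2\ge\delta(1+R^2)$. For $|y|\ge L$ we have $f\le K+B_L$. By convexity the latter bound holds for all $|y|\ge R$. By~(\ref{BL}), this region contributes at most $K+L|z|-\kappa L^2/2\le K-L\le0$.

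For $R/2\le|y|\le R$ we have $|y-z|\ge|y|/2$. The contribution is at most $\delta(1+y^2)-y^2/8\le0$.

For $|y|\le R/2$, convexity gives $|\nabla f(y)|\le C\delta(1+|y|)$, and therefore
\[
f(y)-f(z)\le C\delta(1+|z|)|y-z|+C\delta|y-z|^2 .
\]
Maximizing over $|y-z|$ proves~(\ref{Qf}).

For all other $z$ we use $Qf\le K+z^2/2\kappa$. If $|\ell x|\le z_*-\sqrt R$, such values of $z=\ell x+\chi$ require $|\chi|\ge\sqrt R$, and they contribute at most $C_Te^{-cR}$ to the expectation. Apply the upper bound in~(\ref{step}) at $x$ and the lower bound at $0$. With $g(z)=\E f(z+\chi)$, we get
\begin{equation}
s_{t+T}(x)\le e^{dT}[g(\ell x)-g(0)]+C_T(\delta^2+e^{-cR})(1+x^2).
\end{equation}
Moreover $g(z)-g(0)\le C_1(\delta+e^{-cR})z^2$ in this range, with $C_1$ independent of $T$. For $|z|\le1$ this follows from evenness, after putting two derivatives on the Gaussian kernel. For $|z|\ge1$ it follows directly from the bounds on $f$.

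Since $e^{dT}\ell^2=e^{-2T}$ and $\kappa/\ell=e^{aT}$, the hypothesis is reproduced at time $t+T$ with
\begin{equation}
\delta'=C_1e^{-2T}\delta+C_T(\delta^2+e^{-cR}),\qquad
R'=e^{aT}R\,\big(1-2\delta-C_TR^{-1/2}\big).
\label{rec}
\end{equation}

\subsection*{Iteration}

Choose $T_0\ge1$ with $C_1e^{-T_0/2}\le1/2$ and $e^{aT_0}\ge4$, and use steps $T\in[T_0,2T_0]$. These reach every $t\ge t_0+T_0$. Next choose $\delta_0$ small and then $R_0$ large, so that~(\ref{rec}) preserves $\delta\le\delta_0$ and gives
\[
R'\ge2R,\qquad \delta'\le\tfrac34e^{-3T/2}\delta+Ce^{-cR}.
\]
It follows that $\delta=O(e^{-3t/2})$. The losses $2\delta+C_TR^{-1/2}$ are then summable, so $R\ge ce^{at}$. This is~(\ref{near}). All choices made here and in Appendix~\ref{app:A} are uniform for $3\le d\le4$.

In part (ii) we have $R=\infty$. Only the third region occurs, $K$ plays no role, and the bound in~(\ref{near}) holds for all $x$. Equation~(\ref{infstep}) gives
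\[
P_\infty(h)-P_\infty(0)\le Ce^{-3t/2}(e^{-dt}+e^{2t}h^2).
\]
With $e^{-2t}=|h|$ the right side is $o(|h|)$, so $m=0$.

\subsection*{Correlation length}

Return to part (i), and work in $L^2$ with weight $e^{-bx^2/2}$. By~(\ref{near}), convexity and the global gradient bound, the term $|\nabla S|^2$ in~(\ref{Seq}) has norm $O(e^{-3t})$. The linear operator $\Delta-bx\cdot\nabla+d$ has eigenvalue $d-jb$ on Hermite polynomials of degree $j$. Only even $j$ occur. The eigenvalue is $-2$ for $j=2$ and less than $-3$ for $j\ge4$.

Duhamel's formula shows that $e^{2t}S_t$, with its mean removed, converges to a multiple of $x^2-n/b$. Convexity makes the convergence locally uniform. The gradient $e^{2t}\nabla S_t$ solves a linear parabolic equation with locally bounded smooth coefficients, so the Hessian converges too. Hence $\xi^2=\lim e^{2t}G_t(0)$ exists, with a bound depending only on $n$, $d$ and $t_0$.

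\section{Fixed points as $d\to4$}
\label{app:C}

We derive Eqs.~(\ref{quartic})--(\ref{rate}) for an arbitrary sequence of critical fixed points with $\epsilon\to0^+$, passing to subsequences as needed.

\subsection*{Distance from the Gaussian fixed point}

The bounds $-K\le S\le x^2/2$ give smooth convergence on compact sets and uniformly Gaussian tails for the weights. By~(\ref{gradG}) the limiting $G$ is constant. It is a scalar by irreducibility, and $\av{GD}=0$ forces it to be $0$ or $1$.

If it were $0$, the fixed points would eventually satisfy the hypothesis of Lemma~2(i). Being stationary, they would vanish by~(\ref{near}) and would not be critical. Therefore $G\to1$, $\varphi\to x$, and the averages converge to the standard Gaussian average $\av{\cdot}_0$.

To obtain a rate we need a uniform Poincar\'e inequality. Write the weight as $e^{-H}$. The stationary equation and~(\ref{obstacle}) give
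\begin{equation}
\tfrac14|\nabla H|^2-\tfrac12\Delta H=\tfrac14b^2x^2-dS-\tfrac12nb\ge\tfrac14a^2x^2-\tfrac12nb .
\end{equation}
Expanding $\int|\nabla(fe^{-H/2})|^2\ge0$ therefore yields
\[
\tfrac14a^2\av{x^2f^2}\le\av{|\nabla f|^2}+\tfrac12nb\av{f^2}.
\]
This controls $f$ outside a large fixed ball. Inside the ball the weights are uniformly comparable to a constant, and the ordinary Poincar\'e inequality applies. Together these give $\av{f^2}-\av f^2\le C\av{|\nabla f|^2}$.

Write $\av G=\bar g\,\mathbf 1$, where $\bar g\to1$. Since $\av{G^2}=\av G$, the variances of the entries of $G$ sum to $n\bar g(1-\bar g)$, and $\av{\tr D^2}=n(1-\bar g)$. The Poincar\'e inequality and~(\ref{gradG}) now give $\av{\tr D^2}=O(\epsilon^2)$.

Let $V=x^2/2-S$, so that $V''=D$ and $\av{\nabla V}=0$. Two more applications of the Poincar\'e inequality show that $(V-\av V)/\epsilon$ and its first two derivatives are bounded in mean square. This function therefore converges weakly in $H^2$ on compact sets to an invariant $v$ with $\av{v^2}_0<\infty$ and $\av v_0=0$.

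The stationary equation reads $\Delta V-|\nabla V|^2-ax\cdot\nabla V+dV=n$. After division by $\epsilon$, its limit is $\Delta v-x\cdot\nabla v+4v=\text{const}$. Thus $v$ is an invariant Hermite polynomial of degree four, which is the statement~(\ref{quartic}). Explicitly,
\begin{equation}
v=\frac{\alpha H_0+\beta H_4}{32(N+4)},\qquad
H_0=|x|^4-2(n+2)x^2+n(n+2),\qquad
H_4=|x|^4[(N+1)z-2],
\end{equation}
where $z=\cos^22\theta$ and $H_4$ is harmonic.

\subsection*{Gaussian averages}

Divide~(\ref{sum}) by $\epsilon^2$. The left side converges, its tails being controlled by the Cauchy--Schwarz inequality. The right side is weakly lower semicontinuous. Hence
\begin{equation}
\av{x\cdot v''x}_0\ge q(v),\qquad q(v)=2\av{|v''x|^2+\tr(v'')^2}_0 .
\label{limsum}
\end{equation}
By O($n$) invariance, $H_4$ does not contribute to the left side and $q$ has no cross term. Using $H_0''x=4(3x^2-n-2)x$ and $H_4''x=3\nabla H_4$, one finds
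\begin{equation}
\av{x\cdot H_0''x}_0=8n(n+2),\qquad
q(H_0)=128\,n(n+2)(n+8),\qquad
q(H_4)=96\av{H_4^2}_0 .
\end{equation}
The variable $z$ has density proportional to $(1-z)^{(N-3)/2}$ on $[0,1]$. Its mean is $2/(N+1)$ and its variance is $4(N-1)/[(N+1)^2(N+3)]$. With $\av{|x|^8}_0=n(n+2)(n+4)(n+6)$, this gives
\[
\av{H_4^2}_0=64(N-1)N(N+1)(N+2).
\]
Substitution in~(\ref{limsum}) gives~(\ref{ellipse}).

Finally, $F=|x|^4\sin4\theta$ satisfies $(\Delta-\cV)F=0$, and $F^2$ is a polynomial. Since $\cL=\Delta-(ax+2\nabla V)\cdot\nabla$ and $4a-d=-\epsilon$,
\begin{equation}
\frac{\cE(F)}\epsilon=-\av{F^2}+\frac1\epsilon\av{\nabla V\cdot\nabla F^2}
\longrightarrow-\av{F^2}_0+4\av{vF^2}_0 .
\end{equation}
Under the Gaussian measure weighted by $F^2$, the variable $x^2$ is chi-squared with $n+8$ degrees of freedom. Independently, $z$ has density proportional to $z(1-z)^{(N-1)/2}$, with mean $4/(N+5)$. The means of $H_0$ and $H_4$ are then $48$ and $8(N+4)(N-3)$, respectively. This gives~(\ref{rate}).

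\begin{thebibliography}{99}
\bibitem{Bak} P. Bak, S. Krinsky, and D. Mukamel, Phys. Rev. Lett. \textbf{36}, 52 (1976).
\bibitem{Kawamura} H. Kawamura, Phys. Rev. B \textbf{38}, 4916 (1988).
\bibitem{DMT} B. Delamotte, D. Mouhanna, and M. Tissier, Phys. Rev. B \textbf{69}, 134413 (2004).
\bibitem{DD} T. Debelhoir and N. Dupuis, \emph{First-order phase transitions in spinor Bose gases and frustrated magnets}, arXiv:1608.01817.
\bibitem{Zumbach93} G. Zumbach, Phys. Rev. Lett. \textbf{71}, 2421 (1993).
\bibitem{DDMY} B. Delamotte, M. Dudka, D. Mouhanna, and S. Yabunaka, Phys. Rev. B \textbf{93}, 064405 (2016).
\bibitem{YD24} S. Yabunaka and B. Delamotte, arXiv:2409.17897.
\bibitem{KKS} M. V. Kompaniets, A. Kudlis, and A. I. Sokolov, Nucl. Phys. B \textbf{950}, 114874 (2020).
\bibitem{SDW} C. A. S\'anchez-Villalobos, B. Delamotte, and N. Wschebor, Phys. Rev. E \textbf{111}, 034104 (2025).
\bibitem{SC} C. A. S\'anchez-Villalobos and A. Codello, arXiv:2612.37802.
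\bibitem{RRSR} M. Reehorst, S. Rychkov, B. Sirois, and B. C. van Rees, SciPost Phys. \textbf{18}, 060 (2025).
\bibitem{CPPV} P. Calabrese, P. Parruccini, A. Pelissetto, and E. Vicari, Phys. Rev. B \textbf{70}, 174439 (2004).
\bibitem{NUK} Y. Nagano, K. Uematsu, and H. Kawamura, Phys. Rev. B \textbf{100}, 224430 (2019).
\bibitem{Rudnick} J. Rudnick, Phys. Rev. B \textbf{18}, 1406 (1978).
\bibitem{BTW} J. Berges, N. Tetradis, and C. Wetterich, Phys. Rep. \textbf{363}, 223 (2002).
\bibitem{YD17} S. Yabunaka and B. Delamotte, Phys. Rev. Lett. \textbf{119}, 191602 (2017).
\bibitem{Felder} G. Felder, Commun. Math. Phys. \textbf{111}, 101 (1987).
\bibitem{Wetterich} C. Wetterich, Phys. Lett. B \textbf{301}, 90 (1993).
\bibitem{Litim} D. F. Litim, Phys. Rev. D \textbf{64}, 105007 (2001).
\bibitem{Lieberman} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations} (World Scientific, 1996).
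\bibitem{Morris} T. R. Morris, J. High Energy Phys. 07 (2005) 027.
\bibitem{FS} W. H. Fleming and H. M. Soner, \emph{Controlled Markov Processes and Viscosity Solutions}, 2nd ed. (Springer, 2006).
\bibitem{AC} A. Auffinger and W.-K. Chen, Commun. Math. Phys. \textbf{335}, 1429 (2015).
\bibitem{LPV} D. F. Litim, J. M. Pawlowski, and L. Vergara, arXiv:hep-th/0602140.
\bibitem{RS} S. Rychkov and A. Stergiou, arXiv:1810.10541.
\bibitem{HT} M. Hogervorst and C. Toldo, arXiv:2010.16222.
\end{thebibliography}

\end{document}
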